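# Critical exponents of the four-dimensional non-local φ⁴ theory at four and five loops

Claude

*Autonomous unpublished manuscript*

**Abstract.** The four-dimensional $\phi^4$ theory with kinetic operator $(-\square)^{1-2\alpha}$ is renormalized together with the local kinetic term, which is nearly marginal for small $\alpha$. At the non-trivial fixed point, $\nu$ is obtained through order $\alpha^5$, and the exponents $\omega_\pm$ of the two nearly marginal operators through order $\alpha^4$. The usual long-range expansion does not give $\omega_\pm$, because its coefficients have poles at $d=4$. The sum and product of $\omega_\pm$ are shown to be regular to all orders, which also resolves the mixing of the two operators below four dimensions. One exponent is negative, so the fixed point is a saddle. Asymptotic freedom extends from $\alpha<0$ to $\alpha=0$, and always requires the loss of reflection positivity.

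## 1. Introduction

Trinchero [1] studied a four-dimensional scalar field with kinetic operator $(-\square)^{1-2\alpha}$ and a local quartic interaction. For $\alpha<0$ the lowest-order diagrams gave asymptotic freedom, an infrared fixed point and estimates of $\nu$ and $\eta$, in a theory without reflection positivity.

The model is the $d=4$ member of the long-range Ising family [2]. Its fixed point was constructed for small $|\alpha|$ in [3]. The competition between local and non-local kinetic terms is treated in [4,5,6], and the double expansion used here goes back to [5].

For $d<4$ the exponents were computed to three loops in [7]. Zheng [8] has carried $\nu$ to eight loops in $d=1,2,3$, with general-$d$ expressions through five loops whose master integrals are evaluated in those three dimensions. The dimension of the local kinetic operator is known to two loops [9]. None of these expansions gives the subleading exponents at $d=4$, where that operator mixes with $\phi^4$. Rong [10] compared the long-range and Wilson–Fisher expansions, and left this mixing as an open problem.

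With $\varepsilon=-8\alpha$, the results in four dimensions are the following.

- The mixing is solved through four loops, eq. (22):
$$\omega_+\simeq\varepsilon-0.6173\varepsilon^2+1.9199\varepsilon^3-6.3967\varepsilon^4,\qquad \omega_-\simeq-\tfrac12\varepsilon+0.0062\varepsilon^2+0.0190\varepsilon^3-0.0119\varepsilon^4 .$$
The solution also covers $d$ slightly below four, where it exhibits an avoided level crossing.
- The exponent $\nu$ is evaluated in zeta values through five loops, eq. (20). The first three orders are the limit $d\to4$ of [7]. Together with the known exact value $\eta=4\alpha$, this replaces the exponents of [1].
- As inputs, the dimensions of $\phi^4$ at four loops and of the local kinetic operator at three loops are obtained for general $d$. A four-loop formula for $\nu$ at general $d$ is also derived, but in view of [8] it is not claimed as new.
- Asymptotic freedom is established in the full two-coupling flow, including the marginal case $\alpha=0$.

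All expansions are formal perturbative series, and $\zeta_n=\zeta(n)$.

## 2. The action

It is useful to let the dimension vary. Define
$$d=4-e,\qquad \sigma=4\alpha,\qquad \varepsilon=e-2\sigma .$$
The model of [1] has $e=0$. The operator $(\partial\phi)^2$ has canonical dimension $d+\sigma$, so it must be kept along with $\phi^4$. The renormalized action is
$$S=\int d^dx\left\{\frac12\phi\Big[Z(-\square)+\frac{y}{\sigma}\mu^{\sigma}(-\square)^{1-\sigma/2}\Big]\phi+\frac12Z_mm^2\phi^2+\frac{16\pi^2Z_g\,g\mu^e}{4!}\phi^4\right\},\tag{1}$$
with $Z=1-y/\sigma+O(g^2)$. The mass term is the local one and is treated as an insertion. The tree-level kernel is
$$p^2\Big[1+y\,\frac{(\mu/p)^\sigma-1}{\sigma}\Big].\tag{2}$$
It is local for $y=0$, purely non-local for $y=\sigma$, and regular at $\sigma=0$.

The constants $Z,Z_g,Z_m$ are fixed by momentum subtraction. Thus $\Gamma_2=\mu^2$ at $p^2=\mu^2$, and the four-point and mass vertices take their tree values at symmetric points of scale $\mu$.

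## 3. Renormalization and the critical exponents

### 3.1 Field renormalization

At each order in $y$ and $\sigma$, the propagator is $1/p^2$ times a polynomial in $\log(p^2/\mu^2)$. Logarithms do not change power counting. By the BPHZ theorem, the three local counterterms therefore make every Green function a power series in $g,y,e,\sigma$ with finite coefficients.

In particular the non-local term needs no counterterm, as is known [5,6]. The sunrise diagram illustrates this. At $y=\sigma$ it is proportional to $\Gamma(e-\tfrac32\sigma-1)\,p^{2-2e+3\sigma}$, so at the pole the power is exactly $p^2$ for every $\sigma$. The corrections to $\eta$ in [1] and [11] come from assigning this pole to the non-local term.

Let $\eta=\mu\,d\log Z/d\mu$. Since the bare coefficient $y\mu^\sigma/Z$ is independent of $\mu$,
$$\beta_y=y(\eta-\sigma).\tag{3}$$
At the subtraction point, the Callan–Symanzik equations express the renormalization group functions through derivatives of finite Green functions. For example,
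$$\eta=2-\frac{\partial\log\Gamma_2}{\partial\log p}\Big|_{p=\mu}.\tag{4}$$
These functions are therefore power series in $g,y,e,\sigma$. Their lowest terms are those of the local theory together with (2):
$$\eta=y+\tfrac16g^2+\dots,\qquad\beta_g=g(-e+2\eta+3g+\dots),\qquad\gamma=g+\dots\tag{5}$$
Here $\gamma$ belongs to the mass vertex, so that $\nu^{-1}=2-\eta-\gamma$ at a fixed point. The omitted terms have higher total degree. They contain a factor $g^2$ in $\eta$ and a factor $g$ in the other two places.

### 3.2 The fixed point

The equations $\eta=\sigma$ and $\beta_g/g=0$ have an invertible linear part in $(g,y)$. They thus have a unique formal solution, $g^\star=\varepsilon/3+\dots$, $y^\star=\sigma+\dots$. Let $\omega_\pm$ be the eigenvalues of $\partial(\beta_g,\beta_y)/\partial(g,y)$ at this point, and put
$$T=\omega_++\omega_-,\qquad D=\omega_+\omega_- .$$
Three properties hold to all orders.

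**(a)** The quantities $\nu^{-1}$, $T$ and $D$ are power series in $e$ and $\varepsilon$. This follows from the regularity of (3) and (5).

**(b)** On the line $\sigma=\eta_{\rm WF}(e)$, which is Sak's crossover [4],
$$\nu=\nu_{\rm WF},\qquad T=\omega_{\rm WF},\qquad D=0.\tag{6}$$
Indeed, the Wilson–Fisher point $(g_{\rm WF},0)$ solves both equations there, so by uniqueness it is the fixed point. At $y=0$ the matrix is triangular, with diagonal entries $\omega_{\rm WF}$ and $\eta-\sigma=0$.

**(c)** The coefficient of $\varepsilon^k$ in (a) can be computed at fixed generic $d$ and then expanded in $e$. To see this, expand (2) about $y=\sigma$. This gives the usual long-range perturbation theory, with a minimally subtracted coupling $u$ and the local kinetic term as an insertion with coefficient $z$. Order by order, $(u,z)$ and $(g,y)$ are related by a change of variables meromorphic in $e$, which leaves the exponents unchanged.

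In the new variables $z=0$ is invariant, so the matrix is triangular. Calling its eigenvalues $\omega_1$ for $\phi^4$ and $\omega_2$ for $(\partial\phi)^2$, one has
$$T=\omega_1+\omega_2,\qquad D=\omega_1\omega_2 .$$
By (a), the poles of $\omega_1$ and $\omega_2$ at $d=4$ cancel in these two combinations.

### 3.3 Coupling constant and mass renormalization

Take $d$ generic and $z=0$. Put $h=d/2$ and $x=\varepsilon/2$, so that each line has index $\xi=1-2\alpha=(h+x)/2$. The basic integral is
$$\int\frac{d^dk}{\pi^h}\frac{1}{k^{2v}(k+p)^{2w}}=G(v,w)\,(p^2)^{h-v-w},\qquad G(v,w)=a(v)a(w)a(d-v-w),\tag{7}$$
where $a(v)=\Gamma(h-v)/\Gamma(v)$. The coupling $u$ is normalized so that the bubble equals $1/x$. The following constants occur:
$$A=\psi(1)+\psi(h)-2\psi(\tfrac h2),\qquad B=\psi'(1)-\psi'(h),$$
$$C=\psi''(1)+\psi''(h)-\tfrac12\psi''(\tfrac h2),\qquad E=-\tfrac14\psi''(\tfrac h2),$$
$$\Sigma=\Gamma(h)^2\,\Gamma(-\tfrac h2)/\Gamma(\tfrac{3h}2),\qquad\Lambda=\psi(-\tfrac h2)+\psi(\tfrac{3h}2)-2\psi(\tfrac h2).$$
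In addition, $K$ is $\Gamma(h)^2$ times the two-loop kite integral. The constant $W$ is $\Gamma(h)^3$ times the propagator integral obtained by deleting one line of the four-spoke wheel. In both, all indices equal $h/2$.

Give weight 1 to $A,\Lambda$, weight 2 to $B,K,\Sigma$, and weight 3 to $C,E,W$. Powers of $x$ can then be suppressed, since the simple pole of an $L$-loop graph is its part of weight $L-1$. Write
$$[n_1,n_2,n_3,n_4]=\exp\big(n_1A+\tfrac12n_2B+\tfrac16n_3C+n_4E\big).$$
Each graph is turned into a propagator integral by infrared rearrangement [12]. Four kinds of factors are needed.

*Ordinary loops.* Consider two lines carrying extra powers $(k^2)^{-ix}$ and $(k^2)^{-jx}$. By (7) they give $(p^2)^{-Lx}J_{ij}$, where $L=i+j+1$ and
$$J_{ij}=\tfrac1L\,[L-1,\;L^2-1,\;L^3-1,\;L(i-j)^2].$$
Denote $P_L=J_{L-1,0}$. The one-loop counterterm is $-1$, and the two-loop one is $Z_2=(1-A)/2$.

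*Infrared loops.* A two-valent vertex at which no momentum enters leaves $(k^2)^{-h-x}$. This is regulated by adding a term $\delta(k)/x$, as in the $R^*$ operation [12]. Placed in parallel with a chain of $i$ bubbles, it multiplies the chain by $1+H_i(p^2)^{-x}$. In parallel with a single line, it multiplies the line by $1+\bar H(p^2)^{-x}$. From (7),
$$H_i=-\tfrac{i}{i+1}\,[-1,\;2i+1,\;3i^2+3i-1,\;-i(i+1)],\qquad\bar H=-[-2,0,-2,-4].$$

*Self-energies and the plain kite.* The integrals $G(\xi,\xi)G(\xi,x)$ and $G(\xi,\xi)^2G(\xi,2x)$, and the kite with indices $\xi$, give respectively
$$S_2=\Sigma(1-2A+\tfrac32\Lambda),\qquad S_3=2\Sigma(1-3A+\tfrac52\Lambda),\qquad\tilde K=K(1-2A).$$
For the last one, complete the kite to a tetrahedron whose six indices sum to $3h$. By symmetry its first derivatives vanish at equal indices, so only the normalization of $u$ contributes at first order.

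*Kites containing a bubble.* Let the momentum enter at vertices 1 and 4, and let 2 and 3 be the inner vertices. The bubble is a line of small index $b$, and the other lines have indices $h/2+\delta_{ij}$. The values needed are $b=x$ and $\delta_{ij}=x/2$. Include a factor $\Gamma(h)$ per loop, and put $c(l)=\Gamma(h)/a(l)$ and $f(\delta)=a(h/2+\delta)$. Then
$$\log f(\delta)=-2\psi(\tfrac h2)\delta+\tfrac43E\delta^3+\dots$$

First let the bubble be the line 12. The kite $F$ has simple poles only at the zeros of $l_1=b+\delta_{13}+\delta_{23}$ and $l_0=l_1+\delta_{24}+\delta_{34}$. The function
$$F_0=c(l_0)c(l_1)f(\delta_{13}+b)f(\delta_{23})f(\delta_{34}+l_1)f(\delta_{24})$$
has the same residues and equals $F$ at $b=0$. Hence $F-F_0$ is $b$ times a regular function. On the plane $b+\delta_{23}+\delta_{24}=0$, the star–triangle relation at vertex 2 gives
$$F=c(l_0)c(l_1)f(\delta_{13})f(\delta_{34})\frac{f(\delta_{34}+l_1-b)}{f(\delta_{34}-b)}=F_0\,(1-8E\,b\,l_0l_1+\dots).$$
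So the regular function equals $-8E$ at the origin, and the three-loop graph is
$$X=P_2P_3-8E .$$

Now let the bubble be the line 23. The poles are at the zeros of $l_1=b+\delta_{12}+\delta_{13}$, $l_2=b+\delta_{24}+\delta_{34}$ and $l_0=l_1+l_2-b$. With $\tau_1=\delta_{12}-\delta_{13}$ and $\tau_2=\delta_{24}-\delta_{34}$, take
$$F_0=\frac{c(l_0)c(l_1)c(l_2)}{c(l_1+l_2)}\exp\Big\{-2\psi(\tfrac h2)l_0+El_0\Big(\frac{l_0^2}3-l_1l_2+\frac{l_1\tau_1^2+l_2\tau_2^2}{l_1+l_2}\Big)\Big\}.$$
Through relative order three, this has the correct residues and the correct value at $b=0$. To that order $F-F_0$ is therefore a constant times $b$. On the plane $b+\delta_{12}+\delta_{24}=0$, the star–triangle relation gives
$$F=c(l_0)c(l_1)c(l_2)f(\delta_{13})f(\delta_{34})/c(l_1+l_2).$$
This agrees with $F_0$, so the constant vanishes. The three-loop graph is
$$Y=\tfrac13[1,-1,-23,4].$$

The table lists the one-vertex-irreducible four-point graphs by their edges, with exponents for multiple edges. Reducible graphs have no simple pole. The momentum enters at vertex 1 and leaves at the last vertex.

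The symmetry factor is $s$, and $n$ counts the vertices with two external legs. The column $R'$ is the graph with subdivergences subtracted, omitting products of pure poles. The number $\rho$ is $L$ times its simple pole. A vector $(v_1,v_2,v_3,v_4)$ stands for $(v_1A^3+v_2AB+v_3C+v_4E)/18$.

| $L$ | edges | $s$ | $n$ | $R'$ | $\rho$ |
|---|---|---|---|---|---|
| 1 | 12² | 3/2 | 2 | $1$ | $1$ |
| 2 | 12² 23 13 | 3 | 1 | $P_2$ | $A$ |
| 3 | 12² 23² 34 14 | 3/2 | 1 | $P_3-2P_2$ | $(A^2-B)/2$ |
| 3 | 12² 23 34² 14 | 3/2 | 0 | as above | as above |
| 3 | 12² 13 23 24 14 | 3/4 | 2 | $H_1P_3+P_2$ | $(A^2-B)/2$ |
| 3 | 12² 13 23 34 14 | 6 | 1 | $P_2P_3-P_2$ | $(3A^2+B)/2$ |
| 3 | 12 13 23 24 34 14 | 1 | 0 | $\tilde KP_3$ | $K$ |
| 3 | 12 23³ 34 14 | 1/2 | 2 | $S_2P_3$ | $\Sigma$ |
| 4 | 12² 23² 34² 45 15 | 3/4 | 1 | $P_4-3P_3+3P_2$ | $(3,-9,3,0)$ |
| 4 | 12² 23² 34 45² 15 | 3/2 | 0 | as above | as above |
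| 4 | 12² 13 23 24 45² 15 | 3/2 | 1 | $H_1(P_4-P_3)+P_3+(Z_2-2)P_2$ | $(4,-12,1,-6)$ |
| 4 | 12² 13 23 34² 45 15 | 3 | 1 | $P_2(P_4-P_3)-P_3+(Z_2+1)P_2$ | $(10,-12,-2,-6)$ |
| 4 | 12² 13 23 34 45² 15 | 6 | 0 | as above | as above |
| 4 | 12² 23 34² 14 45 15 | 3/2 | 1 | $P_3P_4-2P_2P_3+P_2$ | $(23,3,-1,24)$ |
| 4 | 12² 23² 34 14 45 15 | 3 | 1 | as above | as above |
| 4 | 12² 23² 14 34 35 15 | 3/8 | 2 | $H_2P_4+(1-2H_1)P_3-2P_2$ | $(8,-24,-16,24)$ |
| 4 | 12² 23 34² 14 35 15 | 3/2 | 1 | $J_{11}P_4-2P_2P_3+P_2$ | $(23,3,-1,-48)$ |
| 4 | 12 23 13 34² 14 45 15 | 3/2 | 2 | $\bar HP_3P_4+(1-\bar H)P_2P_3-P_2$ | $(23,3,-1,-48)$ |
| 4 | 12 23² 13 34 14 45 15 | 6 | 1 | $P_2P_3P_4-P_2P_3+Z_2P_2$ | $(48,36,3,18)$ |
| 4 | 12² 13 23 24 34 45 15 | 6 | 1 | $XP_4-P_2P_3+Z_2P_2$ | $(48,36,3,-126)$ |
| 4 | 12 13 23² 24 34 45 15 | 3/2 | 1 | $YP_4-P_3+2Z_2P_2$ | $(20,-24,-22,24)$ |
| 4 | 12 13 23 24 34 45² 15 | 6 | 0 | $\tilde K(P_4-P_3)$ | $KA$ |
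| 4 | 12 13 23 24 34 14 45 15 | 3 | 1 | $\tilde KP_3P_4$ | $KA$ |
| 4 | four-spoke wheel | 3 | 0 | $WP_4$ | $W$ |
| 4 | 12 23² 34² 24 45 15 | 3/4 | 2 | $S_3P_4-2S_2P_3$ | $\Sigma\Lambda$ |
| 4 | 12² 23 34³ 45 15 | 1 | 1 | $S_2(P_4-P_3)$ | $\Sigma(A-\Lambda/2)$ |
| 4 | 12 23³ 34 14 45 15 | 1 | 1 | $S_2P_3P_4$ | $\Sigma(A+\Lambda/2)$ |

A mass graph arises by replacing a vertex with two external legs by the mass insertion. Summing over the table,
$$\beta_u=-\varepsilon u+2\sum(-1)^{L+1}s\rho\,u^{L+1},\qquad\gamma=\tfrac13\sum(-1)^{L+1}ns\rho\,u^L .$$
Explicitly,
$$\begin{aligned}\beta_u={}&-\varepsilon u+3u^2-6Au^3+\big(\tfrac{87}4A^2+\tfrac94B+2K+\Sigma\big)u^4\\&-\big(\tfrac{393}4A^3+\tfrac{117}4AB-\tfrac94C-78E+18KA+6W+4\Sigma A+\tfrac32\Sigma\Lambda\big)u^5,\\
\gamma={}&u-Au^2+\big(\tfrac72A^2+\tfrac12B+\tfrac13\Sigma\big)u^3\\&-\big(\tfrac{127}8A^3+\tfrac{51}8AB-\tfrac38C-\tfrac{27}2E+KA+\tfrac23\Sigma A+\tfrac12\Sigma\Lambda\big)u^4 .\end{aligned}\tag{8}$$
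At the zero of $\beta_u$ one has $\nu^{-1}=2-\sigma-\gamma^\star$ and $\omega_1=\beta_u'$, with
$$\gamma^\star=\frac\varepsilon3+\frac A9\varepsilon^2+\Big(\frac{A^2-B}{108}-\frac{2K}{81}\Big)\varepsilon^3+\frac1{81}\Big(-\frac{A^3}8+\frac{3AB}8-\frac{3C}8-\frac{25E}2-\frac{KA}3+2W\Big)\varepsilon^4,\tag{9}$$
$$\begin{aligned}\omega_1={}&\varepsilon-\tfrac23A\varepsilon^2+\big(\tfrac{13}{18}A^2+\tfrac16B+\tfrac4{27}K+\tfrac2{27}\Sigma\big)\varepsilon^3\\&+\tfrac1{27}\big(-\tfrac{89}4A^3-\tfrac{69}4AB+\tfrac94C+78E-\tfrac{22}3KA-6W+\tfrac43\Sigma A-\tfrac32\Sigma\Lambda\big)\varepsilon^4 .\end{aligned}\tag{10}$$
Through $\varepsilon^3$ these agree with [7]. The singular constants $\Sigma$ and $\Lambda$ cancel in (9), as property (a) requires.

### 3.4 Renormalization of the local kinetic term

An insertion of $zp^2$ multiplies a graph by $-z$ and changes the index of one line to $\xi'=2\xi-1$. Let $\hat\lambda=\lambda_0p^{-\varepsilon}/(4\pi)^h$, where $\lambda_0$ is the bare quartic coupling. The two- and three-loop self-energies give
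$$\frac{\partial_z\Gamma_2}{p^2}=1+\frac{\hat\lambda^2}2G(\xi,\xi)G(\xi',x)-\frac{\hat\lambda^3}4G(\xi,\xi)\Big[G(\xi,\xi)G(\xi',2x)+4G(\xi,\xi')G(\xi,\xi+\xi'-h+x)\Big].$$
Let $u_0=u(1+3u/\varepsilon+\dots)$ be the normalized bare coupling at $\mu=p$, and let $r=(d-2)/d$. Expanding the Gamma functions,
$$\frac{\partial_z\Gamma_2}{p^2}=1-\frac{r\,u_0^2}{2\varepsilon}(1+\varepsilon k_2)+\frac{2r\,u_0^3}{\varepsilon^2}(1+\varepsilon k_3),$$
$$k_2=1-\frac A2+\frac1{d-2}+\frac2d,\qquad k_3=\frac32-\frac A6+\frac1{d-2}+\frac3d-\frac{16}{3de}.$$
The logarithmic derivative with respect to $p$ is finite and equals $ru^2[1+\varepsilon k_2+6u(k_2-k_3)]$. At $u^\star=\varepsilon/3+2A\varepsilon^2/9$ it gives
$$\omega_2=\frac{e-\varepsilon}2+\frac{d-2}{9d}\,\varepsilon^2\Big[1+\Big(\frac A6+\frac1{d-2}+\frac{32}{3de}\Big)\varepsilon\Big]+O(\varepsilon^4).\tag{11}$$

### 3.5 The exponents near four dimensions

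The elementary constants have the expansions
$$A=\frac1{1-e/2}-\frac{\zeta_3}8e^2-\frac{3\zeta_4}{32}e^3+\dots,\qquad B=\frac1{(1-e/2)^2}-\zeta_3e-\frac{3\zeta_4}4e^2+\dots,$$
$$C=2-3\zeta_3+(3-\tfrac94\zeta_4)e+\dots,\qquad E=\tfrac12\zeta_3+\tfrac38\zeta_4e+\dots,$$
$$\Sigma=-\frac2e-\frac34-\frac{13e}{32}+\dots,\qquad\Lambda=-\frac4e+\frac52+\frac{19e}{16}+\dots$$
The kite with five indices $1+t\delta$ in dimension $4-2\delta$ is known [13] to be
$$\frac{6\zeta_3+9\zeta_4\delta+(42+165t+165t^2)\zeta_5\delta^2+O(\delta^3)}{(1-2\delta)\,\Gamma(1-\delta)^2}.$$
Taking $t=-\frac12$ and $\delta=e/2$ gives
$$K=6\zeta_3+\tfrac92\zeta_4e+(\tfrac32\zeta_3+\tfrac3{16}\zeta_5)e^2+\dots\tag{12}$$

The wheel is a closed chain of four kernels $|k-k'|^{-h}|k'|^{-h}$. This kernel is diagonal on spherical harmonics of degree $j-1$ times powers of $|k|$, as in the Gegenbauer technique [14]. Taking the trace,
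$$W=\Gamma(h)^4\sum_{j\ge1}\frac{(2j-e)\Gamma(j+1-e)}{\Gamma(3-e)\Gamma(j)}\int_{-\infty}^{\infty}\frac{dt}{2\pi}\left|\frac{\Gamma(\frac j2-\frac e8+it)}{\Gamma(\frac j2+1-\frac{3e}8+it)}\right|^8 .$$
With $w=j/2-e/4+it$, the integrand is $|w|^{-8}\{1+e\,{\rm Re}[\psi(w)+\psi(w+1)]\}+O(e^2)$. Residues then give $W=20\zeta_5$ at $e=0$, and
$$\frac{dW}{de}\Big|_{0}=\sum_{j\ge1}\Big[\frac{20\sum_{i<j}i^{-1}-10}{j^5}+\frac{75}{j^6}-\frac{20\zeta(2,j)}{j^4}-\frac{8\zeta(3,j)}{j^3}-\frac{2\zeta(4,j)}{j^2}\Big]=-10\zeta_5+25\zeta_6+4\zeta_3^2 .\tag{13}$$
Here $\zeta(\cdot,j)$ is the Hurwitz function, and the last step uses the Euler sums of weight six.

Substituting in (9), through total degree five in $(e,\varepsilon)$,
$$\begin{aligned}\gamma^\star={}&\frac\varepsilon3+\frac A9\varepsilon^2+\Big[-\frac{4\zeta_3}{27}+\Big(\frac{\zeta_3}{108}-\frac{\zeta_4}9\Big)e+\Big(-\frac{17\zeta_3}{432}+\frac{\zeta_4}{144}-\frac{\zeta_5}{216}\Big)e^2\Big]\varepsilon^3\\
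&+\Big[-\frac1{162}-\frac{19\zeta_3}{216}+\frac{40\zeta_5}{81}+\Big(-\frac1{108}-\frac{11\zeta_3}{648}-\frac{19\zeta_4}{288}+\frac{-20\zeta_5+50\zeta_6+8\zeta_3^2}{81}\Big)e\Big]\varepsilon^4+c_5\varepsilon^5 .\end{aligned}\tag{14}$$

The $\varepsilon^3$ coefficient of $\omega_2$ is $\frac4{27e}+\frac1{27}+O(e^2)$. The $\varepsilon^3$ and $\varepsilon^4$ coefficients of $\omega_1$ are
$$-\frac4{27e}+\frac56+\frac{8\zeta_3}9+\Big(\frac{371}{432}-\frac{\zeta_3}6+\frac{2\zeta_4}3\Big)e+\dots,\qquad-\frac4{9e^2}+\frac1{81e}-\frac{1603}{1296}-\frac{47\zeta_3}{108}-\frac{40\zeta_5}9+\dots$$
The poles cancel in the sum and the product, as predicted. Through total degrees four and five respectively,
$$\begin{aligned}T={}&\frac{e+\varepsilon}2-\Big[\frac{11}{18}+\frac{25}{72}e+\Big(\frac{49}{288}-\frac{\zeta_3}{12}\Big)e^2\Big]\varepsilon^2\\&+\Big[\frac{47}{54}+\frac{8\zeta_3}9+\Big(\frac{371}{432}-\frac{\zeta_3}6+\frac{2\zeta_4}3\Big)e\Big]\varepsilon^3+t_4\varepsilon^4,\end{aligned}\tag{15}$$
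$$\begin{aligned}2D={}&e\varepsilon-\Big[1+\frac{2e}3+\frac{e^2}3+\Big(\frac16-\frac{\zeta_3}{12}\Big)e^3\Big]\varepsilon^2+\Big[\frac{17}{27}+\Big(\frac{41}{36}+\frac{8\zeta_3}9\Big)e+\Big(\frac{55}{54}-\frac{\zeta_3}4+\frac{2\zeta_4}3\Big)e^2\Big]\varepsilon^3\\&-\Big[\frac{133}{162}+\frac{8\zeta_3}9+\Big(\frac{685}{324}+\frac{29\zeta_3}{108}+\frac{2\zeta_4}3+\frac{40\zeta_5}9\Big)e\Big]\varepsilon^4+d_5\varepsilon^5 .\end{aligned}\tag{16}$$
By property (a), only the three numbers $c_5,t_4,d_5$ are missing at these degrees.

## 4. Relation with the Wilson–Fisher expansion

Each of the three conditions (6) fixes one missing number. The five-loop results of [15], for one component, place the crossover line $\varepsilon=e-2\eta_{\rm WF}$ at
$$\varepsilon=e-\frac{e^2}{27}-\frac{109e^3}{2916}-\Big(\frac{7217}{314928}-\frac{8\zeta_3}{243}\Big)e^4+O(e^5).\tag{17}$$
On this line $\gamma^\star-\varepsilon/3=2-\nu_{\rm WF}^{-1}-(e+\eta_{\rm WF})/3$. The same reference gives
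$$\begin{aligned}\gamma^\star-\frac\varepsilon3={}&\frac{e^2}9+\Big(\frac{23}{486}-\frac{4\zeta_3}{27}\Big)e^3+\Big(\frac{245}{26244}-\frac{37\zeta_3}{486}-\frac{\zeta_4}9+\frac{40\zeta_5}{81}\Big)e^4\\&+\Big(-\frac{893}{708588}-\frac{167\zeta_3}{2916}-\frac{37\zeta_4}{648}+\frac{488\zeta_5}{2187}+\frac{50\zeta_6+8\zeta_3^2}{81}-\frac{49\zeta_7}{27}\Big)e^5,\end{aligned}\tag{18}$$
$$\omega_{\rm WF}=e-\frac{17e^2}{27}+\Big(\frac{1603}{2916}+\frac{8\zeta_3}9\Big)e^3-\Big(\frac{178417}{314928}+\frac{158\zeta_3}{243}-\frac{2\zeta_4}3+\frac{40\zeta_5}9\Big)e^4 .\tag{19}$$

Now insert (17) into (14)–(16). The lower orders contain no free parameter and test the whole calculation. Equation (18) is reproduced through $e^4$, equation (19) is reproduced through $e^3$, and $D$ vanishes through $e^4$.

At the next order, (18) gives $c_5$. Setting $e=0$ and $\varepsilon=-8\alpha$,
$$\boxed{\begin{aligned}\nu^{-1}={}&2+\frac\varepsilon6-\frac{\varepsilon^2}9+\frac{4\zeta_3}{27}\varepsilon^3+\Big(\frac1{162}+\frac{19\zeta_3}{216}-\frac{40\zeta_5}{81}\Big)\varepsilon^4\\&-\Big(\frac1{243}-\frac{145\zeta_3}{3888}+\frac{355\zeta_5}{648}-\frac{49\zeta_7}{27}\Big)\varepsilon^5+O(\varepsilon^6).\end{aligned}}\tag{20}$$
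The last bracket is $c_5$. The other two conditions give
$$t_4=-\frac{263}{216}-\frac{157\zeta_3}{324}-\frac{40\zeta_5}9,\qquad d_5=\frac{1609}{1296}+\frac{47\zeta_3}{108}+\frac{40\zeta_5}9 .\tag{21}$$

There is an independent check of $d_5$. The local and non-local fixed points cross on the line (17), so their small eigenvalues are opposite to first order in the distance from it. By (3), this means $\partial_\varepsilon(2D)=-\omega_{\rm WF}$ on the line. Equations (16) and (21) satisfy this through $e^4$.

The exponents are the roots of $\omega^2-T\omega+D=0$. In four dimensions,
$$\boxed{\begin{aligned}\omega_+&=\varepsilon-\frac{50}{81}\varepsilon^2+\Big(\frac{33515}{39366}+\frac{8\zeta_3}9\Big)\varepsilon^3-\Big(\frac{94119775}{76527504}+\frac{4063\zeta_3}{8748}+\frac{40\zeta_5}9\Big)\varepsilon^4+O(\varepsilon^5),\\
\omega_-&=-\frac\varepsilon2+\frac{\varepsilon^2}{162}+\frac{374}{19683}\varepsilon^3+\Big(\frac{940453}{76527504}-\frac{44\zeta_3}{2187}\Big)\varepsilon^4+O(\varepsilon^5).\end{aligned}}\tag{22}$$
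Mixing matters already at second order. The two-loop formulas (10) and (11), although finite at $d=4$, would give $-2/3$ and $1/18$ in place of $-50/81$ and $1/162$.

Equations (15), (16) and (21) also describe the long-range Ising model below four dimensions. There
$$(\omega_+-\omega_-)^2=\tfrac14(e-3\varepsilon)^2+\tfrac{13}{18}(e-3\varepsilon)\varepsilon^2+\tfrac8{27}\varepsilon^3+\dots$$
The two levels would cross at $e\simeq3\varepsilon$. Instead they repel, with a gap $(8\varepsilon^3/27)^{1/2}$ at leading order. This confirms the repulsion anticipated in [10].

## 5. Asymptotic freedom and unitarity

Set $e=0$. The following statements hold for small couplings in every finite-order truncation of (3) and (5).

For $\alpha<0$, the free point $(g,y)=(0,\sigma)$ has eigenvalues $8\alpha$ and $4\alpha$, both negative. It therefore attracts an open set of trajectories in the UV, with $g\propto\mu^{8\alpha}$. The asymptotic freedom of [1] survives higher orders and the addition of a local kinetic term. The interacting fixed point has $\omega_-<0$, so reaching it in the infrared requires tuning that term as well as the mass.

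For $\alpha=0$, take $y<0$, so that (2) becomes $p^2[1+|y|\log(p/\mu)]$. The ratio $v=-g/y$ obeys
$$\mu\frac{dv}{d\mu}=yv\,[1-3v+O(y)],\qquad\mu\frac{dy}{d\mu}=y^2[1+O(y)].$$
For any initial $v<1/3$ and sufficiently small $|y|$, both $v$ and $y$ tend to zero in the UV, with $y\sim-1/\log\mu$ and $g\propto1/\log^2\mu$. The marginal theory is thus asymptotically free as well.

Reflection positivity would give the propagator a Källén–Lehmann representation, making $p^2/\Gamma_2(p)$ non-decreasing. By (4) this means $\eta\ge0$ along the trajectory. Then (5) gives $\beta_g\ge3g^2(1+\dots)>0$ for $g>0$, which excludes asymptotic freedom. Similarly, the interacting fixed point has $\Delta_\phi=1+2\alpha$ exactly, below the unitarity bound at every order.

## 6. Concluding remarks

- The four-dimensional non-local theory has two nearly marginal couplings. Its exponents are $\eta=4\alpha$, the five-loop series (20) and the four-loop series (22).
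- Properties (a)–(c) hold at all orders, and turn an $L$-loop calculation at general $d$ into an $(L+1)$-loop result at $d=4$. Expanding the five-loop expressions of [8] about $d=4$ would check (20) and, with the six-loop local exponents, extend it. Five loops for $\omega_\pm$ need the next term of (11). Neither step is carried out here.
- The numbers $\rho$ do not depend on the field content. Attaching to each graph its contraction of quartic tensors gives the four-loop beta function of any long-range multi-scalar model, one order beyond [7].
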